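\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\1{\mathbf 1}
\def\MS{\operatorname{SS}}
\def\pH{{}^p\!H}
\def\pD{{}^p\!D}

\begin{document}

\title{\bf On the Milnor classes of topologically transversal
intersections\footnote{{\it Key-words:} Milnor classes,
Schwartz-MacPherson classes, Milnor fibres, transversality, micro-support.
\newline {\it Mathematics Subject Classification:} 32S50, 32S60, 14C17, 32S55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the product formula of Callejas-Bedregal, Morgado and Seade for
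the Milnor class of an intersection of hypersurfaces holds under a purely
topological hypothesis. It is enough that the hypersurfaces be locally
homeomorphic to a transversal or splayed configuration, or just that their
Milnor fibres satisfy certain equalities of Euler characteristics. In a
K\"ahler manifold these equalities are also necessary. Without any
transversality, the error in the formula is carried by a topologically
defined analytic set, and we determine its leading term. In the underlying
formula for Schwartz-MacPherson classes, one hypersurface may be replaced by
an arbitrary analytic set. This is optimal: topological transversality does
not imply the formula once two of the factors have codimension at least two.
\end{abstract}

\section*{Introduction}

A compact local complete intersection $Y$ has two natural total Chern classes,
the Schwartz-MacPherson class $c^{SM}(Y)$ and the class $c^{Vir}(Y)$ of its
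virtual tangent bundle. Their signed difference is the Milnor class
${\cal M}(Y)$. It lives on the singular set, and for isolated singularities
its degree adds up the Milnor numbers. For hypersurfaces it was computed by
Aluffi \cite{Al99} and by Parusi\'nski and Pragacz \cite{PP}. Higher
codimension was taken up in \cite{BLSS}.

Let $X_1,\dots,X_r$ be zero schemes of regular sections of vector bundles on a
compact complex manifold $M$, and let $X$ be their intersection. Building on
work of Ohmoto and Yokura \cite{OY}, Callejas-Bedregal, Morgado and Seade
\cite{CMS12,CMS20} proved that if the $X_j$ have transversal Whitney
stratifications, then
\begin{equation}\label{SM}
c^{SM}(X)=c(TM|_X)^{1-r}\cap\prod_j c^{SM}(X_j),
\end{equation}
and hence ${\cal M}(X)={\cal P}$, where
\begin{equation}\label{Mil}
{\cal P}:=(-1)^{\dim X}c(TM|_X)^{1-r}\cap
\Big(\prod_j c^{Vir}(X_j)-\prod_j c^{SM}(X_j)\Big).
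\end{equation}
This expresses ${\cal M}(X)$ through the Milnor and Schwartz-MacPherson
classes of the $X_j$. Aluffi and Faber \cite{AF} conjectured (\ref{SM}) for
splayed subvarieties, that is, those defined locally in disjoint sets of
holomorphic coordinates, and proved it in several cases. Sch\"urmann
\cite{Sch17} proved it whenever the diagonal is non-characteristic for the
characteristic cycles, which covers both situations. (The other main result of
\cite{CMS12}, a reduction to one hypersurface in a projective bundle, was
corrected and extended in \cite{Al19,CCMS}. We do not use it.)

These three hypotheses are stated in terms of tangent spaces or holomorphic
coordinates, and Chern classes are not invariant under homeomorphisms. We
prove that for hypersurfaces the validity of the formula is nevertheless a
topological matter.

Let $X_1$ be {\it any} closed analytic subset of $M$, and let $X_2,\dots,X_r$
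be hypersurfaces, not necessarily reduced. Put $Y_j=X_1\cap\dots\cap X_j$, and
let $F_{j,y}$ be the Milnor fibre at $y$ of a local equation of $X_j$. We call
the family {\it homologically transversal} at $x\in X$ if the restriction
\[
H^*(F_{j,y};\C)\longrightarrow H^*(F_{j,y}\cap Y_{j-1};\C)
\]
is bijective for all $j\geq2$ and all $y\in Y_j$ near $x$. Let
$\Sigma\subset X$ be the set of points where this fails.

We call subsets $X_1,\dots,X_r$ {\it topologically splayed} if each point of
their intersection has a neighbourhood homeomorphic to a product of real open
balls $V_1\times\dots\times V_r$, in such a way that each $X_j$ is the inverse
image of a subset of $V_j$.

\begin{Thm}\label{A}
The set $\Sigma$ is closed and analytic, and whether $x\in\Sigma$ depends only
on the homeomorphism type of the germ of $(M,X_1,\dots,X_r)$ at $x$. It is
empty if the $X_j$ are topologically splayed, or locally homeomorphic to
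analytic sets with transversal Whitney stratifications.

If $\Sigma$ is empty, then {\rm(\ref{SM})} holds. If moreover $X_1$ is a local
complete intersection, then $X$ is one of the expected dimension and
${\cal M}(X)={\cal P}$.
\end{Thm}

The main step (Theorem \ref{equiv}) shows that homological transversality is
equivalent to transversality of the micro-supports of the constant sheaves on
the $X_j$. For local complete intersections the latter is exactly the
hypothesis of \cite{Sch17}. So the new point is that this hypothesis can be
read off from the topology. For a smooth hypersurface, the step reduces to the
known micro-local description of the support of vanishing cycles
\cite{Gi,KS,Mas}. Its other ancestors are the theorems of L\^e and Saito
\cite{LS} and of Brian\c con, Maisonobe and Merle \cite{BMM}, which derive
Thom's condition from topological data. Here both sets are arbitrarily
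singular, and we compare them by translating one of them.

Next we drop transversality.

\begin{Thm}\label{B}
Assume that $X_1$ is a local complete intersection, that $X$ has the expected
dimension and that $k=\dim\Sigma\geq0$. Then ${\cal M}(X)-{\cal P}$ is the
image of a homology class of $\Sigma$ of the form
\[
(-1)^k\sum_Z\beta_Z\,[Z]+\text{terms of lower dimension},\qquad\beta_Z\geq1,
\]
where $Z$ runs over all $k$-dimensional components of $\Sigma$. In particular,
if $M$ is K\"ahler, then $k$ is the highest dimension in which ${\cal M}(X)$
and ${\cal P}$ differ.
\end{Thm}

Thus in a K\"ahler manifold the hypothesis $\Sigma=\emptyset$ is necessary for
${\cal M}(X)={\cal P}$, and the highest dimension in which this formula fails
is a topological invariant. When all the $X_j$ are hypersurfaces we obtain two
applications:

\noindent{\bf i)} A numerical criterion: $\Sigma$ is detected by Euler
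characteristics of Milnor fibres alone (Theorem \ref{numerical}).

\noindent{\bf ii)} A Parusi\'nski-Pragacz type formula for ${\cal M}(X)$ under
that criterion (Corollary \ref{PPtype}).

Finally, one would like topologically splayed varieties of all codimensions to
satisfy the formula. This is false, and Theorem \ref{A} covers exactly the
codimensions for which it is true.

\begin{Thm}\label{C}
Let $d_1,\dots,d_r$ be positive integers, at least two of them greater than
$1$. There is a projective manifold containing topologically splayed
submanifolds $X_j$, each the zero scheme of a regular section of a bundle of
rank $d_j$, such that $X$ has the expected dimension and
${\cal M}(X)\neq{\cal P}$.
\end{Thm}

\section{Derived categories and micro-supports}

Sheaves have coefficients in $\C$, and $D^b_c(M)$ is the constructible derived
category of a complex manifold $M$ of dimension $n$. For $Y$ locally closed,
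$\C_Y$ is the constant sheaf on $Y$ extended by zero. We write
$\MS(A)\subset T^*M$ for the micro-support of $A$, and identify a holomorphic
covector with its real part. A complex is called locally constant if its
cohomology sheaves are. We use the following standard facts; see
\cite[Chapters V and VIII--XI]{KS} and \cite[Chapters 4 and 5]{Dimca}.

\begin{enumerate}
\item[(S1)] $\MS(A)$ is a closed conic Lagrangian analytic set, contained in
the union of the conormal bundles of any Whitney stratification adapted to
$A$. It is the union of the $\MS(\pH^jA)$. The characteristic cycle of a
perverse sheaf $P$ is effective, with support $\MS(P)$. Hence $\MS(P)$ depends
only on the function $x\mapsto\chi(P_x)$ and contains the micro-support of
every subquotient of $P$. Also $\MS(A\boxtimes A')=\MS(A)\times\MS(A')$.

\item[(S2)] A submanifold $N$ is non-characteristic for $A$ if $\MS(A)$
contains no non-zero conormal of $N$. In that case $\MS(A|_N)$ is {\it equal}
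to the image of $\MS(A)|_N$ in $T^*N$. (Up to shift the restriction is
$t$-exact, and on characteristic cycles it is a proper intersection followed
by a finite push-forward.)

\item[(S3)] Let $u$ be holomorphic with $u(p)=0$. Then
$R\Gamma_{\{{\rm Re}\,u\geq0\}}(A)_p$ is, up to shift, the stalk of the
vanishing cycles $\phi_uA$. It is non-zero if $du_p$ is an isolated point of
the intersection of $\MS(A)$ with the graph of $du$. This is the index formula
\cite{Gi,Sab} applied to each $\pH^jA$, as in \cite{Mas}.

\item[(S4)] Let $f:W\to V$ be a holomorphic map of manifolds, and let
$\rho:W\to[0,t_1)$ be real analytic, with $f$ proper on $\{\rho\leq t\}$ for
all $t<t_1$. Suppose $d\rho\notin\MS(A)+f^*T^*V$ wherever $\rho\geq t_0$, for
some $t_0<t_1$. Then $Rf_*A$ and $Rf_!A$ are constructible, with
micro-supports in $\{(f(p),\theta):f^*\theta\in\MS(A)_p\}$. For $t_0<t<t_1$,
neither changes if $W$ is replaced by $\{\rho<t\}$, and $Rf_*A$ does not
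change if $W$ is replaced by $\{\rho\leq t\}$ \cite[5.4.17, 8.5.8]{KS}.

\item[(S5)] If $W$ is Stein and $A\in\pD^{\leq0}(W)$, then $H^i(W;A)=0$ for
$i>0$. If in (S4) the map $f$ is Stein and $A$ is perverse, then
$Rf_!A\in\pD^{\geq0}(V)$ \cite[\S10.3]{KS}.

\item[(S6)] If $N$ is transversal to a Whitney stratification adapted to $A$
and to $\{g=0\}$, then the nearby cycles satisfy
$(\psi_gA)|_N\simeq\psi_{g|N}(A|_N)$ \cite[Lemma 4.3.4]{Sch03}.
\end{enumerate}

We also use that $\C_Y[\dim Y]$ is perverse for a local complete intersection
$Y$, and that $\psi_g[-1]$ and $\phi_g[-1]$ preserve perverse sheaves.

\begin{definition}
For $A,A'\in D^b_c(M)$, let $\Sigma(A,A')$ be the set of points over which
$\MS(A)$ and $\MS(A')$ share a non-zero covector. It is closed and analytic.
At all other points we call $A$ and $A'$ {\it transversal}.
\end{definition}

\begin{lemma}\label{slice}
If $N$ is transversal to a Whitney stratification adapted to $A$ and $A'$,
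then $\Sigma(A|_N,A'|_N)=\Sigma(A,A')\cap N$.
\end{lemma}
\begin{proof}
At a point of $N$, both micro-supports lie in the conormal space of the
stratum through that point. This space injects into $T^*N$. Now apply (S2).
\end{proof}

Let $D=\{g=0\}$ be a hypersurface and $j:M\setminus D\to M$ the inclusion. For
$\lambda\in\C^*$ there is a rank one local system $L_\lambda$, pulled back by
$g$ from $\C^*$, and a Wang triangle
\begin{equation}\label{wang}
Rj_*(L_\lambda\otimes j^*A)|_D\longrightarrow\psi_gA
\xrightarrow{\ T-\lambda\ }\psi_gA\longrightarrow,
\end{equation}
where $T$ is the monodromy. Put $\Lambda_D=\MS(\C_D)$ and
$\Psi=\psi_g\C_M[n-1]$.

\begin{lemma}\label{hyp}
\begin{enumerate}
\item[\rm(i)] For every rank one local system $L$ on $M\setminus D$, the
non-zero covectors of $\MS(j_!L)$ and of $\MS(Rj_*L)$ lie in $\Lambda_D$.
\item[\rm(ii)] $\C_D[n-1]$ is a perverse subsheaf of $\Psi$, and
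$\MS(\Psi)=\Lambda_D$.
\item[\rm(iii)] $\Lambda_D$ consists of the limits, at points of $D$, of
multiples of $dg_y$ with $y\notin D$.
\item[\rm(iv)] If $Z\subset D$ is irreducible and $\MS(A)$ contains the
conormal variety of $Z$, then $Z\subset\Sigma(A,\C_D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sheaves $j_!L[n]$ and $j_!\C[n]$ are perverse with the same Euler
characteristic function, so (S1) applies. The complex $Rj_*L$ is dual to
$j_!L^\vee$ up to shift.

(ii) The three terms of $\C_D\to\psi_g\C_M\to\phi_g\C_M$ are perverse after a
shift by $n-1$. This gives the subsheaf, and $\Lambda_D\subset\MS(\Psi)$. By
(i) and (\ref{wang}), the perverse kernel of $T-\lambda$ on $\Psi$ has
micro-support in $\Lambda_D$. Locally $\Psi$ is a finite sum of generalized
eigenobjects of $T$, and $\ker(T-\lambda)^{i+1}/\ker(T-\lambda)^i$ embeds in
$\ker(T-\lambda)$. Hence $\MS(\Psi)\subset\Lambda_D$.

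(iii) This is the description of $\MS(\Psi)$ by the relative conormal space
\cite{Gi,BMM}.

(iv) By (iii), $\Lambda_D$ has a non-zero covector over every point of $Z$.
Over a general point of $Z$ this covector is conormal to $Z$, by (S1).
\end{proof}

\section{Milnor classes}

Let $M$ be compact, and let $c_*$ be MacPherson's transformation \cite{MacP},
so that $c^{SM}(Y)=c_*(\1_Y)$. Classes are taken in integral Borel-Moore
homology. A local complete intersection is always of pure dimension. If $Y$ is
one, with normal bundle $N_Y$, then
\[
c^{Vir}(Y)=c(TM|_Y)\,c(N_Y)^{-1}\cap[Y],\qquad
{\cal M}(Y)=(-1)^{\dim Y}\big(c^{Vir}(Y)-c^{SM}(Y)\big).
\]
Products of classes on the $X_j$ are taken in $H_*(X)$, by means of the refined
Gysin map of the diagonal $\Delta:M\to M^r$.

If the $X_j$ are local complete intersections and $X$ has the expected
dimension, then $[X]=\prod[X_j]$ and $N_X=\bigoplus N_{X_j}|_X$. So the virtual
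classes satisfy the analogue of (\ref{SM}), and therefore
\begin{equation}\label{defect}
{\cal M}(X)-{\cal P}=(-1)^{\dim X}{\cal D},\quad
{\cal D}:=c(TM|_X)^{1-r}\cap\prod_jc^{SM}(X_j)-c^{SM}(X).
\end{equation}

We need two theorems of Sch\"urmann. First, let $\alpha_j$ be constructible
functions on the $X_j$. If $\Delta$ is non-characteristic for the support of
the characteristic cycle of $\alpha_1\times\dots\times\alpha_r$, then by
\cite[Theorems 1.2 and 1.4]{Sch17}
\begin{equation}\label{nonchar}
c_*(\alpha_1\cdots\alpha_r)=c(TM|_X)^{1-r}\cap\prod_jc_*(\alpha_j).
\end{equation}

Second, let $\pi:E\to X$ be the restriction of the normal bundle of $\Delta$,
and put $W=X_1\times\dots\times X_r$. The Verdier specialization
${\rm Sp}(\1_W)$ is the constructible function on $E$ given by nearby cycles in
the deformation to the normal cone. Without any transversality,
\begin{equation}\label{verdier}
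{\cal D}=c(E)^{-1}\cap(\pi^*)^{-1}c_*(\Phi),\qquad
\Phi:={\rm Sp}(\1_W)-\1_E .
\end{equation}
This is \cite[Theorem 0.1]{Sch02}, which rests on Verdier's theorem \cite{Ve}.
It holds in $H_*(X)$ because the specialization formula
\cite[Theorem 1.1]{Sch02} applies to the subspace $X$ of $W$.

\section{Milnor fibres and the diagonal embedding}

This section is local. Let $a:\C^m\times\C^q\to\C^q$ be the projection
$(x,v)\mapsto v$. Let $\Lambda$ be the micro-support of a constructible complex
defined near the origin. Assume that $\Lambda$ contains no non-zero covector
$a^*\theta$ over any point $(x,0)$ with $x\neq0$.

Put $\rho=|x|^2$. Take a Whitney stratification adapted to that complex and to
$a^{-1}(0)$. Take $\epsilon$ so small that the spheres of radius at most
$2\epsilon$ are transversal to the strata in $a^{-1}(0)$. At the points $(x,0)$
with $\epsilon\leq|x|\leq2\epsilon$ we have
\begin{equation}\label{shell}
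\xi+a^*\theta+s\,d\rho=0,\ \ \xi\in\Lambda,\ s\in\R
\quad\Longrightarrow\quad s=0,\ \xi=0,\ \theta=0.
\end{equation}
Indeed, $\xi$ and $a^*\theta$ vanish on the stratum, so $s=0$, and then the
assumption applies. By compactness (\ref{shell}) remains true for $v$ in a
small open ball $V$.

Let $B=\{|x|<2\epsilon\}$. For any $A$ with $\MS(A)\subset\Lambda$, (S4)
applies to
\[
K(A)=Ra_*(A|_{B\times V}),\qquad K_!(A)=Ra_!(A|_{B\times V}).
\]
The points of $B\times V$ over which $\Lambda$ contains a non-zero $a^*\theta$
form a closed analytic set inside $\{|x|<\epsilon\}$. This set is therefore
finite over $V$. By Sard's theorem on the strata, its image $\Gamma$ is a
proper analytic subset of $V$. Both direct images are locally constant off
$\Gamma$.

Call $A$ {\it regular} if $\MS(A)$ contains no non-zero $a^*\theta$ over the
origin. Each argument below involves finitely many complexes. We take $V$ so
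small that they all satisfy $R\Gamma(V;K(A))=K(A)_0=A_0$, and that the regular
ones have no such covector anywhere over $B\times V$. Fix
$w\in V\setminus\Gamma$ and put
\[
C(A)=R\Gamma\big(V,\{w\};K(A)\big)[1],\qquad C^0(A)=H^{-q}C(A).
\]
Thus $C$ is a triangulated functor, and $C(A)$ is the cone of $A_0\to K(A)_w$.

The next lemma is a sheaf-theoretic version of classical facts on isolated
complete intersection singularities \cite{Hamm}. The use of (S5) in part (ii)
is a known specialization principle; see for instance \cite{WZ}.

\begin{lemma}\label{local}
\begin{enumerate}
\item[\rm(i)] $A$ is regular if and only if $K(A)$ is locally constant. In that
case $C(A)=0$.
\item[\rm(ii)] If $A$ is perverse, then $H^iC(A)=0$ for $i<-q$. Hence $C^0$ is
left exact on perverse sheaves.
\item[\rm(iii)] Suppose that $A$ is perverse and
$A|_{B\times\{v\}}\in\pD^{\leq-q}$ for all $v\in V$. Then $C(A)$ is
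concentrated in degree $-q$, and it vanishes only if $A$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $t$ with $\epsilon<t<2\epsilon$.

(i) If $A$ is regular, apply (S4). Otherwise the set $J$ of pairs $(v,\theta)$
such that $\theta\neq0$ and $a^*\theta\in\MS(A)_{(x,v)}$ for some $x\in B$ is
non-empty. It is analytic, being a finite image of an analytic set. It is
isotropic, because the canonical $1$-form vanishes on $\MS(A)$.

Choose a smooth point $(v,\theta)$ of $J$ and a Lagrangian plane there which
meets trivially both the tangent space of $J$ and the vertical space. This
plane is tangent to the graph of $du$ for a quadratic polynomial $u$ with
$u(v)=0$ and $du_v=\theta$. Over a neighbourhood of $v$, the graph of
$d(u\circ a)$ then meets $\MS(A)$ in a finite non-empty set, lying over points
$p_i\in a^{-1}(v)$. By (\ref{shell}) it does not meet $\MS(A_{\{|x|\leq t\}})$
over $|x|=t$. Proper base change gives
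\[
R\Gamma_{\{{\rm Re}\,u\geq0\}}(K(A))_v
=\bigoplus_iR\Gamma_{\{{\rm Re}\,u\circ a\geq0\}}(A)_{p_i},
\]
which is non-zero by (S3). As $\theta\neq0$, $K(A)$ is not locally constant.

(ii) The cone of $K_!(A)\to K(A)$ is $Ra_*A_{\{|x|=t\}}$, which is locally
constant by (\ref{shell}). So $C(A)$ can be computed with $K_!=K_!(A)$ in place
of $K(A)$. By (S5), $K_!\in\pD^{\geq0}(V)$. For the ordinary $t$-structure this
gives
\begin{equation}\label{bounds}
K_!\in D^{\geq-q},\qquad R\Gamma_\Gamma K_!\in D^{\geq-q+1}.
\end{equation}
A section of ${\cal H}^{-q}K_!$ over $V$ that vanishes at $w$ vanishes on the
connected set $V\setminus\Gamma$, and so is zero by (\ref{bounds}). Thus
$H^{-q}(V;K_!)\to({\cal H}^{-q}K_!)_w$ is injective, and (ii) follows.

(iii) Let $Q$ be the cone of $R\Gamma(V;K(A))\otimes\C_V\to K(A)$, so that
$Q_w=C(A)$. By (S5), all stalks of $K(A)$ lie in degrees $\leq-q$. This
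includes $K(A)_0=R\Gamma(V;K(A))$. Hence $Q\in D^{\leq-q}$, and with (ii) we get
the first assertion.

As in (ii), $Q$ can also be computed with $K_!$. Since
$R\Gamma_\Gamma\C_V\in D^{\geq2}$, (\ref{bounds}) gives
$R\Gamma_\Gamma Q\in D^{\geq-q+1}$. If $C(A)=0$, then $Q$ is supported on
$\Gamma$, so $Q=R\Gamma_\Gamma Q$ lies in both $D^{\leq-q}$ and $D^{\geq-q+1}$.
Hence $Q=0$ and $K(A)$ is constant. By (i), $A$ is regular.
\end{proof}

We apply this to the diagonal of $\C^n\times\C^n$, with $m=q=n$. Write $A*A'$
for the pull-back of $A\boxtimes A'$ by the isomorphism $(x,v)\mapsto(x,x+v)$.
Its micro-support contains a non-zero $a^*\theta$ over $(x,0)$ exactly when
$x\in\Sigma(A,A')$.

In the next two statements $Y$ is an analytic germ in $(\C^n,0)$, $D=\{g=0\}$
is a hypersurface germ, and we assume $\Sigma(\C_Y,\C_D)=\{0\}$. Let $F$ be the
Milnor fibre of $g$ at $0$. Let $\Lambda_Y$ be the union of $\MS(\C_Y)$ and the
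zero section, and take $\Lambda=\MS\big((\C_Y\oplus\C_{\C^n})*\Psi\big)$. This
choice is allowed by Lemma \ref{hyp}(ii).

\begin{lemma}\label{identify}
$H^{i-n}C(\C_Y*\Psi)\simeq H^i(F,F\cap Y;\C)$ for all $i$.
\end{lemma}
\begin{proof}
Put $G=\C_{\C^n\setminus Y}$. Since $\C_{\C^n}*\Psi$ is regular and $G_0=0$,
\[
C(\C_Y*\Psi)=C(G*\Psi)[1]=K(G*\psi_g\C)_w[n].
\]
Also $(\psi_gG)_0=R\Gamma(F,F\cap Y;\C)$. So we must compare
$K(G*\psi_g\C)_w$ with $(\psi_gG)_0$, and we may do so for any
$w\in V\setminus\Gamma$.

Put $h(x,v)=g(x+v)$ and ${\cal G}=G*\C_{\C^n}$. By the K\"unneth formula,
$\psi_h{\cal G}=G*\psi_g\C$. Let $\mathbb D$ be a small disc about $0\in\C$, and
consider
\[
f=(a,h):\ (B\times V)\cap h^{-1}(\mathbb D)\longrightarrow V\times\mathbb D.
\]
If $V$ and $\mathbb D$ are small, then $dg_{x+v}\neq0$ wherever $h\neq0$.
Moreover, at the points with $h\neq0$ and $\epsilon\leq|x|\leq2\epsilon$ there
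is no non-trivial relation
\[
\xi+\lambda\,dg_{x+v}+s\,d\rho=0,\qquad
\xi\in(\Lambda_Y)_x,\ \lambda\in\C,\ s\in\R.
\]
Otherwise we normalize such relations and let $(v,h)$ tend to $0$. By Lemma
\ref{hyp}(iii) we get a non-trivial relation $\xi+\eta+s\,d\rho=0$, with
$\eta\in\Lambda_D$, at a point $x\neq0$ of $D$. Take a Whitney stratification
adapted to $Y$ and $D$. We may assume that the spheres of radius at most
$2\epsilon$ are transversal to it. As $\xi$ and $\eta$ vanish on the stratum of
$x$, we get $s=0$. So $x\in\Sigma(\C_Y,\C_D)$, a contradiction.

Hence (S4) applies to ${\cal K}=Rf_*{\cal G}$ over $V\times\mathbb D^*$. It
shows that ${\cal K}$ is locally constant off $f(\Xi)$, where
\[
\Xi=\{(x,v):\ h\neq0,\ dg_{x+v}\in(\Lambda_Y)_x\}.
\]
The closure of $\Xi$ is analytic and lies in $\{|x|\leq\epsilon\}$. So its image
$\Gamma'$ is a closed analytic subset of $V\times\mathbb D$, in which $f(\Xi)$
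is dense. For small $b\neq0$ we have $(0,b)\notin\Gamma'$, because $b$ is not a
stratified critical value of $g$. Thus $\Gamma'$ is a proper subset. It has no
component inside $V\times\{0\}$, and so it does not contain $V\times\{0\}$. On
the connected set $(V\times\mathbb D^*)\setminus\Gamma'$ all stalks of
${\cal K}$ are isomorphic to ${\cal K}_{(0,b)}=(\psi_gG)_0$.

Choose $w\notin\Gamma$ with $(w,0)\notin\Gamma'$, and $t$ with
$\epsilon<t<2\epsilon$. Then $K(\psi_h{\cal G})_w$ is the cohomology of
$\psi_h{\cal G}$ on the compact set $\{|x|\leq t,\ v=w,\ h=0\}$. This set has a
basis of neighbourhoods $\{|x|<t',\ v\in V',\ h\in\mathbb D'\}$, with $t'>t$,
$V'$ a ball about $w$, and $V'\times\mathbb D'$ disjoint from $\Gamma'$. By the
definition of nearby cycles and (S4),
\[
H^i\big(K(\psi_h{\cal G})_w\big)
=\varinjlim H^i\big(V'\times\widetilde{\mathbb D}';{\cal K}\big),
\]
where $\widetilde{\mathbb D}'$ is the universal cover of
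$\mathbb D'\setminus\{0\}$. These spaces are contractible, so the limit is the
cohomology of a stalk of ${\cal K}$.
\end{proof}

\begin{proposition}\label{key}
Let $e$ be the least integer such that $\pH^e(\C_Y)$ is not transversal to
$\C_D$ at $0$. Then $H^i(F,F\cap Y;\C)$ is zero for $i<e$ and non-zero for
$i=e$.
\end{proposition}
\begin{proof}
The integer $e$ exists by (S1). Put $P=\pH^e(\C_Y)$. By Lemmas \ref{hyp}(ii)
and \ref{local}, the complex $C(\pH^i(\C_Y)*\Psi)$ vanishes for $i<e$ and lies
in $D^{\geq-n}$ for all $i$. Perverse truncation and Lemma \ref{identify} now
give the vanishing for $i<e$, and
\[
H^e(F,F\cap Y;\C)\simeq C^0(P*\Psi).
\]
Put $I=\C_D[n-1]\subset\Psi$. By left exactness, it is enough to show that
$C^0(P*I)\neq0$. Suppose that this group is zero.

Let $P''$ be the largest quotient of $P$ supported at the origin, namely the
skyscraper sheaf with stalk ${\cal H}^0(P)_0$. Let $P'$ be the kernel of
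$P\to P''$. Then ${\cal H}^0(P')_0=0$, so $P'$ has no non-zero quotient
supported at the origin.

Consider the finitely many irreducible subvarieties $Z$ of $B$ whose conormal
varieties are components of $\MS(\C_Y)$. As $B$ is small, they all pass through
the origin. By Lemma \ref{hyp}(iv), none of positive dimension lies in $D$.
Hence, $V$ being small, none of positive dimension lies in a translate $D-v$
with $v\in V$. By (S1), every component of the support of a quotient of $P'|_B$
is one of these $Z$. So $P'|_B$ has no non-zero quotient supported in $D-v$.
Equivalently, $P'|_{B\cap(D-v)}\in\pD^{\leq-1}$.

This means that $P'*I$ satisfies the hypothesis of Lemma \ref{local}(iii).
Since $C^0(P'*I)\subset C^0(P*I)=0$, the sheaf $P'*I$ is regular and
$C(P'*I)=0$. It follows that $C^0(P''*I)=C^0(P*I)=0$. But
$K(\C_{\{0\}}*I)=\C_{D\cap V}[n-1]$, whence $C^0(\C_{\{0\}}*I)=\C$. Therefore
$P''=0$. So $P=P'$ is transversal to $\C_D$ at $0$, contrary to the choice of
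$e$.
\end{proof}

\begin{theorem}\label{equiv}
Let $Y$ be a closed analytic subset and $D=\{g=0\}$ a hypersurface in a complex
manifold. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] For every $y\in Y\cap D$, the Milnor fibre $F_y$ of $g$ satisfies
$H^*(F_y,F_y\cap Y;\C)=0$.
\item[\rm(b)] For every $y\in Y\cap D$ and every rank one local system $L$
defined near $y$ on the complement of $D$, the map
\[
\varinjlim_{U\ni y}H^*(U\setminus D;L)\longrightarrow
\varinjlim_{U\ni y}H^*\big((U\cap Y)\setminus D;L\big)
\]
is bijective.
\item[\rm(c)] $\Sigma(\C_Y,\C_D)=\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be the constant sheaf on the complement of $Y$, extended by zero.
Condition (a) says that $\psi_gG$ vanishes on $Y\cap D$. Condition (b) says
that every $Rj_*(L\otimes j^*G)$ does.

(c)$\Rightarrow$(b). By Lemma \ref{hyp}(i), $j_!L^\vee$ and $G$ are
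transversal. Hence, by \cite[Proposition 5.4.14]{KS},
\[
Rj_*(L\otimes j^*G)=R{\cal H}om(j_!L^\vee,G)
\simeq R{\cal H}om(j_!L^\vee,\C)\otimes G,
\]
and this vanishes on $Y$.

(b)$\Rightarrow$(a). By (\ref{wang}), the automorphism $T$ of the
finite-dimensional space $H^*(\psi_gG)_y$ has no eigenvalue. So this space is
zero.

(a)$\Rightarrow$(c). Suppose that $\Sigma(\C_Y,\C_D)$ is not empty. Take a
Whitney stratification adapted to this set, to $Y$ and to $D$. Take a point $y$
of a stratum that is open in $\Sigma(\C_Y,\C_D)$, and a normal slice $N$ to
that stratum at $y$. By Lemma \ref{slice}, Proposition \ref{key} applies in
$N$. With (S6) it gives $(\psi_gG)_y\neq0$.
\end{proof}

\section{Intersection product formula}

We return to the notation of the Introduction.

\begin{proposition}\label{sigma}
A point $x\in X$ lies in $\Sigma$ if and only if there are covectors
$\xi_j\in\MS(\C_{X_j})_x$, not all zero, with $\xi_1+\dots+\xi_r=0$.
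Equivalently, $\Delta(\Sigma)=\Sigma(\C_W,\C_{\Delta(M)})$.
\end{proposition}
\begin{proof}
Put $\Sigma_j=\Sigma(\C_{Y_{j-1}},\C_{X_j})$. These sets are closed, so Theorem
\ref{equiv} gives $\Sigma=X\cap(\Sigma_2\cup\dots\cup\Sigma_r)$. If
$x\notin\Sigma_2\cup\dots\cup\Sigma_{j-1}$, then (S1), (S2)and induction give
\[
\MS(\C_{Y_{j-1}})_x=\MS(\C_{X_1})_x+\dots+\MS(\C_{X_{j-1}})_x .
\]
If $x\in\Sigma$, apply this to the least $j$ with $x\in\Sigma_j$, and put
$\xi_i=0$ for $i>j$. This gives a relation. If $x\notin\Sigma$ and a relation
exists, apply it to the greatest $j$ with $\xi_j\neq0$. This gives
$x\in\Sigma_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{sigma}, $\Sigma$ is closed and analytic. By (S1) it is
empty for transversal Whitney stratifications. Condition (b) of Theorem
\ref{equiv} is preserved by homeomorphisms, and therefore so is $\Sigma$.

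Suppose that the $X_j$ are topologically splayed. We check (b) for $Y_{j-1}$ and
$X_j$ in a product chart. Write the chart as $V'\times V_j$, so that
$Y_{j-1}=Y'\times V_j$ and $X_j=V'\times X'$, and let $y=(y',y_j)\in Y_j$. The
set $Y'$ is a retract of an analytic set. So in $Y'$, as in $V'$, every
neighbourhood of $y'$ contains a smaller one that contracts to $y'$ inside it.
Near $y$, the local system $L$ is pulled back from $V_j\setminus X'$. By
homotopy invariance, restriction to $\{y'\}\times V_j$ identifies both limits
in (b) with $\varinjlim H^*(U_j\setminus X';L)$, where $U_j$ runs over the
neighbourhoods of $y_j$. Hence $\Sigma=\emptyset$.

Now assume $\Sigma=\emptyset$. The characteristic cycle of $\1_W$ is supported
in $\MS(\C_W)$. So Proposition \ref{sigma} and (\ref{nonchar}) give
(\ref{SM}). By Lemma \ref{hyp}(iv), no component of $Y_{j-1}$ that meets $X$ is
contained in $X_j$. If $X_1$ is a local complete intersection, it follows that
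$X$ has the expected dimension, and (\ref{defect}) gives
${\cal M}(X)={\cal P}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We use (\ref{verdier}). Near a point of the diagonal take coordinates
$(x,v)\mapsto(x,x+v_2,\dots,x+v_r)$ on $M^r$, with $v\in\C^q$ and $q=n(r-1)$.
The deformation to the normal cone maps to $M^r$ by
$(x,v,\tau)\mapsto(x,\tau v)$. Thus
\begin{equation}\label{sp}
{\rm Sp}(\1_W)(x,w)=\chi\big(R\Gamma(B\times\tau B';\C_W)\big),
\end{equation}
where $B$ and $B'$ are small balls about $x$ and $w$, and $\tau>0$ is much
smaller than their radii. If $x\in X\setminus\Sigma$, then $\C_W$ is regular at
$(x,0)$ by Proposition \ref{sigma}, and (\ref{sp}) equals $1$ by Lemma
\ref{local}(i).

So $\Phi$ is supported on $E|_\Sigma$, and ${\cal D}$ is the image of a class
on $\Sigma$. The $k$-dimensional part of this class is $\sum\Phi_Z[Z]$, where
$\Phi_Z$ is the value of $\Phi$ at a general point $(x,w)$ of $E|_Z$.

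Let $N\subset M$ be a normal slice to $Z$ at $x$. Since $(x,w)$ is general, the
submanifold $N\times\C^q\times\C$ of the deformation space is transversal near
$(x,w,0)$ to an adapted Whitney stratification. By (S6) we may replace $W$ in
(\ref{sp}) by $W_N=W\cap(N\times\C^q)$.

Put $e=\dim X-k$. Then $W_N$ is a local complete intersection of dimension
$e+q$, so $A=\C_{W_N}[e+q]$ is perverse. By Proposition \ref{sigma} and Lemma
\ref{slice}, the fibre $N\times\{0\}$ is characteristic for $A$ at $(x,0)$ and
at no other nearby point. The fibre $X\cap N$ of $W_N$ over $v=0$ has dimension
$e$, so nearby fibres have dimension at most $e$. Thus Lemma \ref{local}(iii)
applies, and $A$ is not regular. It follows that for small general $v$ the
reduced cohomology of
\[
B\cap N\cap X_1\cap(X_2-v_2)\cap\dots\cap(X_r-v_r)
\]
is concentrated in degree $e$ and has positive dimension $\beta_Z$.

Take $w$ outside the tangent cone of $\Gamma$. Then $\tau B'$ misses $\Gamma$,
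and (\ref{sp}) gives $\Phi_Z=(-1)^e\beta_Z$. The first assertion now follows
from (\ref{defect}). If $\omega$ is a K\"ahler form, then
$\sum\beta_Z\int_Z\omega^k>0$, so the leading term is non-zero even in
$H_{2k}(M)$.
\end{proof}

\begin{remark}
The hypersurface $z^5+ty^6z+y^7x+x^{15}=0$ of Brian\c con and Speder \cite{BS}
is topologically trivial over the $t$-axis, but the Whitney conditions fail at
the origin. Together with $\{t=0\}$ it forms a topologically splayed pair with
no transversal Whitney stratifications.
\end{remark}

\begin{remark}
For arbitrary $X_1$, formula (\ref{SM}) does not force $\Sigma=\emptyset$. Let
$X_1\subset\PP^5$ be the union of a plane and a two-dimensional quadric cone
that meet only at the vertex. Let $X_2$ be a general hyperplane through the
vertex. The Euler obstruction of the cone vanishes there, so $\1_{X_1}$ is the
sum of the Euler obstructions of the two components, and (\ref{nonchar})
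applies. Yet the Milnor fibre of $X_2$ at the vertex meets $X_1$ in a
disconnected set.
\end{remark}

We do not know whether the integers $\beta_Z$ are themselves topological
invariants.

\section{Applications to line bundles}

Here every $X_j$, including $X_1$, is a hypersurface, defined by a section of a
line bundle $L_j$.

\subsection{A numerical criterion}

\begin{theorem}\label{numerical}
A point $x\in X$ lies outside $\Sigma$ if and only if
\begin{equation}\label{euler}
\chi(F_{j,y}\cap Y_i)=\chi(F_{j,y})
\end{equation}
for all $1\leq i<j\leq r$ and all $y\in Y_i\cap X_j$ near $x$. So these
equalities, near $X$, imply ${\cal M}(X)={\cal P}$. They are equivalent to it
if $M$ is K\"ahler and $X$ has the expected dimension.
\end{theorem}
\begin{proof}
If $x\notin\Sigma$, then by Proposition \ref{sigma} every subfamily is
homologically transversal at $x$. This gives (\ref{euler}).

Conversely, work in an open set on which (\ref{euler}) holds. We prove by
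induction on $i$ that $Y_i$ is a complete intersection of codimension $i$ and
that $\C_{Y_i}$ is transversal to $\C_{X_j}$ for all $j>i$. This is clear for
$Y_0=M$. Assume it for $i-1$. Then $Y_i$ has codimension $i$ by Lemma
\ref{hyp}(iv).

Suppose that $\Sigma(\C_{Y_i},\C_{X_j})\neq\emptyset$ for some $j>i$. Pass to a
normal slice at a general point $y$ of this set, as in the proof of Theorem
\ref{equiv}, with a stratification also adapted to $Y_{i-1}$. By (S6) this does
not change the cohomology of the Milnor fibres involved. In the slice, write
$F$ for the Milnor fibre of $X_j$ at $y$ and put $e=\dim Y_i$.

As $\C_{Y_i}[e]$ is perverse, Proposition \ref{key} shows that
$H^l(F,F\cap Y_i)$ is zero for $l<e$ and non-zero for $l=e$. By induction and
Theorem \ref{equiv}, $H^*(F)=H^*(F\cap Y_{i-1})$. The Stein spaces
$F\cap Y_{i-1}$ and $F\cap Y_i$ have dimensions at most $e$ and $e-1$. Hence
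$H^l(F,F\cap Y_i)=0$ for $l>e$ too. So $\chi(F)\neq\chi(F\cap Y_i)$, against
(\ref{euler}).

The last two assertions follow from Theorems \ref{A} and \ref{B}.
\end{proof}

\subsection{A formula of Parusi\'nski-Pragacz type}

The formula of this type in \cite{CMS12} is a sum over products of transversal
strata. Under our hypothesis such strata need not exist, so we use
constructible functions instead. Put $\nu_j(y)=\chi(F_{j,y})-1$ for $y\in X_j$.

\begin{corollary}\label{PPtype}
If {\rm(\ref{euler})} holds near $X$, for instance if the $X_j$ are
topologically splayed, then
\[
{\cal M}(X)=(-1)^{n-r}\sum_{\emptyset\neq I\subset\{1,\dots,r\}}\
\prod_{j\in I}c(L_j|_X)^{-1}\cap c_*\Big(\prod_{j\in I}\nu_j|_X\Big).
\]
\end{corollary}
\begin{proof}
By \cite{PP} and \cite[Corollary 0.2]{Sch02},
\[
c^{Vir}(X_j)=c_*(\1_{X_j})+c(L_j|_{X_j})^{-1}\cap c_*(\nu_j).
\]
Substitute this in ${\cal M}(X)={\cal P}$ and expand. Locally and up to sign,
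$\nu_j$ is the Euler characteristic function of a perverse quotient of $\Psi$.
By Lemma \ref{hyp}(ii), its characteristic cycle is supported in
$\MS(\C_{X_j})$. By Proposition \ref{sigma}, formula (\ref{nonchar}) applies to
every term.
\end{proof}

\section{Bundles of higher rank}

The example rests on the following local statement. Its proof combines Klee's
straightening trick \cite{Klee} with the type of construction used for
topological contact equivalence, as in \cite{Ni}.

\begin{lemma}\label{cusp}
Let $f:\C^3\to\C^2$ be given by $f(x,y,z)=(y^2-x^3,z)$. Then $\C^3\times\{0\}$
and the graph of $f$ are topologically splayed in $\C^3\times\C^2$.
\end{lemma}
\begin{proof}
The map $\gamma(s)=(s^2,s^3)$ is a homeomorphism of $\C$ onto a closed subset
of $\C^2$. Extend its inverse to a continuous map $\vartheta:\C^2\to\C$. With
$u=(x,y)$, the map
\[
H(u,z)=\big(u-\gamma(z+\vartheta(u)),\ z+\vartheta(u)\big)
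\]
is a composition of two shears, hence a homeomorphism of $\C^3$. It carries
$f^{-1}(0)$ onto $\{0\}\times\C$. So $f'=f\circ H^{-1}$ and the projection
$p(u,z)=u$ have the same zero set.

The complement $\Omega$ of this zero set has the homotopy type of $S^3$. Since
$f$ is a submersion at the smooth points of the cusp, $f'/|f'|:\Omega\to S^3$
is surjective on $H_3$, and so has degree $\pm1$. Compose $p$ with a real
reflection if necessary. Then there is a homotopy $h_s:\Omega\to S^3$ from
$h_0=f'/|f'|$ to $h_1=p/|p|$.

Identify the second factor $\C^2$ with the quaternions. Over a point of
$\Omega$ define two functions of $t\geq0$. The function $s(t)$ is $1$ for
$t\leq|f'|$, is $0$ for $t\geq2|f'|$, and is affine in between. The function
$\sigma(t)$ is $t|p|/|f'|$ for $t\leq|f'|$ and $t+|p|-|f'|$ for $t\geq|f'|$.
The formula
\[
\zeta\longmapsto\sigma(|\zeta|)\;h_{s(|\zeta|)}\,h_0^{-1}\,
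\frac{\zeta}{|\zeta|},\qquad 0\longmapsto0,
\]
defines a fibrewise homeomorphism of $\Omega\times\C^2$. It fixes the zero
section and sends $f'$ to $p$. Both it and its inverse move points by at most
$3|f'|+|p|$. It therefore extends by the identity to a homeomorphism of
$\C^3\times\C^2$.

Our two sets have become $\{\zeta=0\}$ and $\{\zeta-p=0\}$. These are defined
in disjoint subsets of the real linear coordinates $(z,\zeta,\zeta-p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
First let $r=2$ and $d_1=d_2=2$. In $\PP^5$, with coordinates $[t:x:y:w:a:b]$,
put
\[
X_1=\{w=a=0\},\qquad X_2=\{b=0,\ ty^2-x^3+wt^2+w^3+a^3=0\}.
\]
At a singular point of $X_2$ we would have
$x=a=ty=y^2+2wt=t^2+3w^2=0$, which forces all coordinates to vanish. So both
varieties are smooth, and ${\cal P}=0$.

Their intersection $X$ is the cuspidal plane cubic $ty^2=x^3$, and they are
transversal away from the cusp. At the cusp put $t=1$ and use the local
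coordinates
\[
x,\quad y,\quad z=a-b,\quad \zeta=(-w-w^3-a^3,\ a).
\]
Then $X_1=\{\zeta=0\}$ and $X_2=\{\zeta=f(x,y,z)\}$. By Lemma \ref{cusp}, the
pair is topologically splayed. But $\chi(X)=2$, while the zero-dimensional part
of $c^{Vir}(X)$ has degree $0$. Hence ${\cal M}(X)=2[pt]\neq0$.

In general we may assume $d_1,d_2\geq2$. Take
\[
M=\PP^5\times\PP^{d_1-2}\times\PP^{d_2-2}\times\PP^{d_3}\times\dots\times\PP^{d_r}.
\]
Define the $j$-th submanifold by fixing a point in the $j$-th added factor and,
for $j=1,2$, by also imposing the equations of $X_j$ in $\PP^5$. These
submanifolds are topologically splayed, and they meet in the same cuspidal
cubic.
\end{proof}

\end{document}
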